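\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\udim}{\underline{dim}}
\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\wQ}{\widehat Q}

\begin{document}
\title{Primitive elements of non-hereditary Hall algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

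\begin{abstract}
Berenstein and Greenstein showed that the Hall algebra of a finite dimensional
algebra is minimally generated by its primitive elements, and asked for their
number. We give a closed formula, polynomial in the size of the field, for every
quiver algebra with radical square zero and, more generally, for every algebra
obtained from a path algebra by gluing sinks to sources. We also find all
primitive elements for representation-finite quiver algebras whose
indecomposable modules have only scalar endomorphisms. Finally, we show that no
such formula exists once the radical is only required to have cube zero. For
algebras with three simple modules, the number of primitive elements over
$\FF_p$ can be, up to a polynomial, any function of $p$ computable in linear
space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A=\kk Q/I$ be a finite dimensional quiver algebra over a field $\kk$ with
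$q$ elements, and let $H_A$ be the Hall algebra of its finite dimensional
modules. The main theorem of Berenstein and Greenstein \cite{BG} says that $H_A$
is minimally generated by its space $\Prim(H_A)$ of primitive elements, whatever
the global dimension of $A$. They regard a dimension vector $d$ with
\[
\rho_d(A):=\dim\Prim(H_A)_d\ne0
\]
as a simple root of $A$, real if $\rho_d(A)=1$ and imaginary otherwise, and they
ask how to compute $\rho_d(A)$ \cite[\S2.5]{BG}.

For path algebras the answer is known. Sevenhant and Van den Bergh \cite{SV}
identified the Hall algebra with the positive part of a quantum Borcherds
algebra. Bozec and Schiffmann \cite{BS} proved that $\rho_d(\kk Q)$ is the value
at $q$ of a polynomial $C_{Q,d}$, determined by the Kac polynomials of $Q$, and
Davison, Hennecart and Schlegel Mejia \cite{DHS} gave these polynomials a
cohomological meaning. For cyclic and tame quivers the primitive elements are
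known explicitly \cite{Sch,Hub,Hen,DL}.

This theory rests on Green's theorem, which fails when there are relations. The
computations that we know of beyond the hereditary case are in finite type:
Ringel's work on representation-directed algebras \cite{R90}, the examples in
\cite[\S\S3.6, 3.9]{BG}, and Zhang's work on $1$-cyclic complexes \cite{Zh}. We
show that the question has a complete answer in Loewy length two, for all
representation types, and that it is universal in Loewy length three.

Given a finite quiver $Q$ and a set $\cN$ of its vertices, called \emph{nodes},
let $A(Q,\cN)$ be the quotient of $\kk Q$ by all paths of length two whose
middle vertex is a node. Form a quiver $\wQ$ by replacing each node $i$ with a
source $i^+$, which keeps the outgoing arrows, and a sink $i^-$, which keeps the
incoming ones. We assume that $\wQ$ has no oriented cycles, so that $A(Q,\cN)$
is finite dimensional. These algebras are stably equivalent to hereditary ones
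\cite{MV}. The case $\cN=Q_0$ gives all quiver algebras with radical square
zero.

Let $(\cdot,\cdot)$ be the symmetrized Euler form of $\wQ$ and let $\alpha_v$ be
the unit vectors. For a dimension vector $c$ of $\wQ$, let $\bar c$ be the
dimension vector of $Q$ obtained by adding the entries at $i^+$ and $i^-$, and
put
\[
\mu_i(c)=\min\{-(c,\alpha_{i^+}),\,-(c,\alpha_{i^-})\},\qquad i\in\cN .
\]
Let $a_{ij}$ be the number of arrows $i\to j$ in $Q$. Let $\cD$ be the finite
set of non-zero dimension vectors $d$ supported on $\cN$ such that, for all
$i,j\in\cN$,
\[
d_i\le a_{ii}+1,\qquad\text{and}\qquad
d_i\le\min\{a_{ij},a_{ji}\}\ \text{ if $j\ne i$ and $d_j>0$}.
\]

\begin{maintheorem}\label{th:nodes}
For $A=A(Q,\cN)$ one has
\[
\sum_d\rho_d(A)\,z^d=\sum_{d\in\cD}z^d+
\sum_c C_{\wQ,c}(q)\,z^{\bar c}\prod_{i\in\cN}\bigl(1+z_i+\dots+z_i^{\mu_i(c)}\bigr),
\]
where $c$ runs over the non-zero dimension vectors of $\wQ$ with $\mu_i(c)\ge0$
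for all $i\in\cN$. In particular, each $\rho_d(A)$ is a polynomial in $q$.
\end{maintheorem}

We prove a refinement (Theorem~\ref{th:gens}), which lists a minimal generating
set, in \S\ref{sec:nodes}. The simplest local algebras covered by the formula
already contradict \cite[Conjecture~1.10]{BG}; see \S\ref{ex:local}.

Our second result concerns finite type. Call a dimension vector \emph{thin} if
its entries are at most $1$, and let $\ell(X)$ be the number of indecomposable
summands of a module $X$.

\begin{theorem}\label{th:bricks}
Suppose that $A$ is representation-finite and that $\End X=\kk$ for every
indecomposable module $X$. Then $\rho_d(A)\le1$ for all $d\ne0$. Equality holds
if and only if $d$ is thin and $\Ext^1(M,N)\ne0$ for all non-zero $M,N$ with
$\udim M+\udim N=d$. In that case $\Prim(H_A)_d$ is spanned by
\begin{equation}\label{eq:Z}
Z_d=\sum_{\udim X=d}(1-q)^{\ell(X)-1}[X].
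\end{equation}
Moreover, $H_A$ is generated by the elements $e_d=\sum_{\udim X=d}[X]$.
\end{theorem}

The last assertion is the ``Lie correspondence'' \cite[Conjecture~1.13]{BG} for
these algebras. We prove Theorem~\ref{th:bricks} in \S\ref{sec:bricks}. We do
not know whether $\rho_d(A)\le1$ for all representation-finite quiver algebras.

These two theorems might suggest that $\rho_d(A)$ is always a polynomial in $q$,
or at least a combination of point counts of varieties. This is far from true. A
\emph{three-step ring} is a ring $R=\ZZ Q/I$, where $Q$ has vertices $1,2,3$,
every arrow goes from $1$ to $2$ or from $2$ to $3$, and $I$ is spanned by linear
combinations of paths of length two. The algebras $R\otimes\FF_q$ have radical
cube zero and global dimension at most two. Put
\[
\rho_R(q)=\rho_{(1,1,1)}(R\otimes\FF_q).
\]
An integer-valued function $g$ on the primes is \emph{computable in linear
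space} if some Turing machine, given $p$ in binary, writes $g(p)$ using
$O(\log p)$ cells in all.

\begin{theorem}\label{th:univ}
An integer-valued function $g$ on the primes is computable in linear space if
and only if there are a three-step ring $R$ and a polynomial $h\in\ZZ[t]$ such
that $\rho_R(p)=g(p)+h(p)$ for all primes $p$.
\end{theorem}

\begin{corollary}\label{cor:univ}
\begin{enumerate}
\item[(a)] For every prime $p$ there is a three-step ring $R$ such that the
sequence $\rho_R(p^k)$, $k\ge1$, satisfies no linear recurrence.
\item[(b)] No algorithm decides, given a three-step ring $R$, whether
$\rho_R(p)$ is a polynomial function of the prime $p$.
\end{enumerate}
\end{corollary}

Both statements are proved in \S\ref{sec:univ}. The number of
iso\-mor\-phism classes of modules of dimension $(1,1,1)$ is a sum of point
counts, so it does satisfy a linear recurrence in $k$. Thus no analogue of the
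formula of \cite{BS} can express the numbers of primitive elements through the
numbers of modules.

Several of our tools are borrowed. Node splitting is due to Mart\'inez-Villa
\cite{MV}, and Kinser and L\H orincz \cite{KL} applied it to representation
varieties. Theorem~\ref{th:bricks} uses Reineke's Harder--Narasimhan identity
\cite{Re03}. Encoding a variety in quiver relations through a Veronese embedding
is a standard device, see for example \cite{Re13}, and Theorem~\ref{th:univ} is
in the spirit of the universality theorem of Belkale and Brosnan \cite{BB}.

\section{Definitions and main results}

\subsection{Hall algebras and primitive elements}
We take Hall algebras over $\RR$, which does not affect dimensions. Thus $H_A$
has a basis of isomorphism classes $[X]$, and the coefficient of $[X]$ in
$[M][N]$ counts the submodules of $X$ isomorphic to $N$ with quotient isomorphic
to $M$. Put $u_X=|\Aut X|\,[X]$. Riedtmann's formula \cite{Rie} reads
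\begin{equation}\label{eq:ried}
u_Mu_N=\frac1{|\Hom(M,N)|}\sum_{\xi\in\Ext^1(M,N)}u_{E_\xi},
\end{equation}
where $E_\xi$ is the middle term of $\xi$.

We view $f=\sum_Xf(X)[X]$ as a function on modules. Green's form is given by
$\langle f,u_X\rangle=f(X)$. Let $H_A^+$ be the span of the non-zero modules and
let $P_A=H_A^+H_A^+$. By \cite[\S\S2.5, 6.4]{BG}, $\Prim(H_A)$ is the orthogonal
complement of $P_A$ in $H_A^+$. Hence $\rho_d(A)=\dim(H_A^+/P_A)_d$, and
$f\in H_A^+$ is primitive if and only if
\begin{equation}\label{eq:cusp}
\sum_{\xi\in\Ext^1(M,N)}f(E_\xi)=0\qquad\text{for all }M,N\ne0 .
\end{equation}
A set of homogeneous elements of $H_A^+$ is a minimal generating set exactly
when it maps to a basis of $H_A^+/P_A$. We also need the fact, proved in
\cite[\S6.5]{BG}, that a non-zero primitive element is non-zero on some
indecomposable module.

\subsection{Path algebras}
Let $B$ be the Hall algebra of $\kk\wQ$, with the product of $u_M$ and $u_N$
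multiplied by $|\Hom(M,N)|^{1/2}|\Ext^1(M,N)|^{-1/2}$. This factor depends only
on the dimension vectors. Choose a homogeneous orthonormal basis $\cG$ of the
primitive elements. For each vertex $v$ it contains a multiple $s_v$ of the
simple representation $S_v$. We write $|g|$ for the degree of $g\in\cG$.

\begin{theorem}[{\cite[Theorem~1.1]{SV}}]\label{th:SV}
One has $(|g|,|g'|)\le0$ for distinct $g,g'\in\cG$. The algebra $B$ is generated
by $\cG$ subject to the relations $gg'=g'g$ for $(|g|,|g'|)=0$ and
\begin{equation}\label{eq:serre}
\sum_{k=0}^{m+1}(-1)^k\genfrac[]{0pt}{}{m+1}{k}_{\sqrt q}\,s_v^k\,g\,s_v^{m+1-k}=0,
\qquad g\ne s_v,\quad m=-(|g|,\alpha_v).
\end{equation}
\end{theorem}

The number of elements of $\cG$ of degree $c$ is $C_{\wQ,c}(q)$, where
$C_{\wQ,c}$ is a polynomial with rational coefficients which does not depend on
$\kk$ \cite[Theorem~1.1]{BS}.

\subsection{Nodes and minimal generators}\label{ss:gens}
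Let $A=A(Q,\cN)$. A representation $V$ of $\wQ$ gives an $A$-module $\pi V$,
with $(\pi V)_i=V_{i^+}\oplus V_{i^-}$ at each node $i$. The functor $\pi$ is
exact. Split the generators as $\cG=\cG_-\sqcup\cG_0\sqcup\cG_+$, where
$\cG_\pm=\{s_{i^\pm}:i\in\cN\}$. For $a\in\ZZ_{\ge0}^{\cN}$ let $S^a$ be the
semisimple $A$-module with dimension vector $a$.

\begin{theorem}\label{th:gens}
The following elements form a minimal generating set of $H_A$:
\begin{enumerate}
\item[(i)] $u_{S^d}$, for $d\in\cD$;
\item[(ii)] $\sum_Vg_V\,u_{\pi V\oplus S^a}$, for $g=\sum_Vg_Vu_V$ in $\cG_0$ and
$0\le a_i\le\mu_i(|g|)$, $i\in\cN$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{th:SV}, an element $g\in\cG$ lies in $\cG_0$ if and only if
$\mu_i(|g|)\ge0$ for all $i\in\cN$. So Main Theorem~\ref{th:nodes} follows from
Theorem~\ref{th:gens} by counting.

\subsection{Algebraic graphs}
A closed subscheme $E\subset\PP^a_\ZZ\times\PP^b_\ZZ$ defines a bipartite graph
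$\Gamma_E(\kk)$, with vertex set $\PP^a(\kk)\sqcup\PP^b(\kk)$ and edge set
$E(\kk)$. The geometric input to Theorem~\ref{th:univ} is the following.

\begin{theorem}\label{th:graph}
For every such $E$ there is a three-step ring $R$ such that, for every finite
field $\kk$,
\[
\Prim(H_{R\otimes\kk})_{(1,1,1)}\cong H_1(\Gamma_E(\kk),\RR).
\]
\end{theorem}

We prove this in \S\ref{ss:graph}.

\section{Examples}

\subsection{Local algebras with radical square zero}\label{ex:local}
Let $A=\kk[x_1,\dots,x_n]/(x_1,\dots,x_n)^2$. Then $\wQ$ is the Kronecker quiver
with $n$ arrows, $\cD=\{1,\dots,n+1\}$, and
\[
\sum_d\rho_d(A)z^d=z+\dots+z^{n+1}+
\sum_{a,b}C_{\wQ,(a,b)}(q)\,z^{a+b}\bigl(1+z+\dots+z^{\min\{na-2b,\,nb-2a\}}\bigr),
\]
summed over $a,b>0$ with $na\ge2b$ and $nb\ge2a$. This algebra is wild for
$n\ge3$.

Since $C_{\wQ,(1,1)}=q+\dots+q^{n-1}$, we get $\rho_2(A)=|\PP^{n-1}(\kk)|$. This
equals the number of indecomposable modules of length two. For $n\ge2$, the
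degree $2$ is therefore an imaginary simple root whose multiplicity, in the
sense of \cite[(1.1)]{BG}, is zero. Conjecture~1.10 of \cite{BG} predicts that
this never happens.

\subsection{Cyclic quivers with relations}
Let $Q$ be the quiver $1\rightleftarrows2$. If $\cN=\{1\}$, then $\wQ$ is
$1^+\to2\to1^-$, and the formula gives $z_1+z_2(1+z_1)$. If $\cN=\{1,2\}$, then
$\cG_0$ is empty and $\cD$ contributes $z_1+z_2+z_1z_2$. This agrees with
\cite[\S3.9]{BG}, and the primitive element found there is $Z_{(1,1)}$.

\subsection{Two cycles with a common vertex}
Take the quiver $1\rightleftarrows2\rightleftarrows3$, and set every closed path
of length two equal to zero. This string algebra has eleven indecomposable
modules, all with thin dimension vectors. If $\udim M+\udim N=(1,1,1)$ with
$M,N\ne0$, then some arrow leads from the support of $M$ to that of $N$, and it
gives a non-split extension. By Theorem~\ref{th:bricks}, $Z_{(1,1,1)}$ is
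primitive, although no oriented cycle passes through each vertex exactly once.

\subsection{Orbits of a map}\label{ex:orbits}
Let $\varphi$ be a morphism $\PP^1\to\PP^1$ which permutes $\PP^1(\kk)$, and let
$E\subset\PP^1\times\PP^1$ be the union of the diagonal and the graph of
$\varphi$. A fixed point of $\varphi$ gives an isolated edge of $\Gamma_E(\kk)$,
and every other orbit gives a circuit. So, for the ring $R$ of
Theorem~\ref{th:graph}, $\rho_R(q)$ counts the orbits of size greater than one.

For $\varphi(y)=2y$ and an odd prime $p$, this number is the index of
$\langle2\rangle$ in $\FF_p^\times$. Thus $(1,1,1)$ is a real simple root of
$R\otimes\FF_p$ if and only if $2$ is a primitive root modulo $p$.

\section{Node splitting and proof of Theorem~\ref{th:gens}}\label{sec:nodes}

Throughout, $A=A(Q,\cN)$. We first write $H_A/P_A$ as a quotient of $B$, and
then compute this quotient from the presentation of $B$.

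\subsection{Modules and extensions}
Let $T\subset B$ be the span of the representations with no summand $S_{i^-}$,
$i\in\cN$. These are the $V$ for which the incoming arrows are jointly
surjective onto each $V_{i^-}$. Let $F\subset B$ be the span of the
representations with no summand $S_{i^+}$. These are the $V$ for which the
outgoing arrows are jointly injective on each $V_{i^+}$. Both classes are closed
under extensions, so $T$ and $F$ are subalgebras. Let $T^+$ and $F^+$ be their
parts of positive degree.

Let $\pi:B\to H_A$ be the linear map $u_V\mapsto u_{\pi V}$. Let
$\Lambda=\RR[x_{i^+},x_{i^-}:i\in\cN]$ act on $B$ by $x_vu_V=u_{V\oplus S_v}$.
Since $S_{i^-}$ is projective and $S_{i^+}$ is injective, \eqref{eq:ried} shows
that on each homogeneous component, up to non-zero scalars,
\begin{equation}\label{eq:action}
x_{i^-}\ \text{is left multiplication by } s_{i^-},\qquad
x_{i^+}\ \text{is right multiplication by } s_{i^+}.
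\end{equation}

\begin{lemma}\label{lem:ker}
Every $A$-module is isomorphic both to $\pi M$ for some $M$ with $u_M\in T$ and
to $\pi N$ for some $N$ with $u_N\in F$. The kernel of $\pi:B\to H_A$ is
$\sum_{i\in\cN}(x_{i^+}-x_{i^-})B$.
\end{lemma}

\begin{proof}
Let $X$ be an $A$-module and $i$ a node. Let $X_i'\subset X_i$ be the sum of the
images of the incoming arrows, and let $X_i''\subset X_i$ be the common kernel of
the outgoing ones. The relations say that $X_i'\subset X_i''$. Choosing subspaces
$V_{i^-}$ between $X_i'$ and $X_i''$ and putting $V_{i^+}=X_i/V_{i^-}$, we obtain
a representation $V$ with $\pi V\cong X$. The two extreme choices give $M$ and
$N$.

The first choice is canonical. Applied to $X=\pi V$, it returns $V$ with each
summand $S_{i^-}$ replaced by $S_{i^+}$. Hence $\pi V\cong\pi V'$ if and only if
$V$ and $V'$ differ by exchanging summands $S_{i^+}$ and $S_{i^-}$. This gives
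the kernel.
\end{proof}

\begin{lemma}\label{lem:ext}
If $u_M\in T$ and $u_N\in F$, then the linear map
$\Ext^1_{\kk\wQ}(M,N)\to\Ext^1_A(\pi M,\pi N)$ induced by $\pi$ is surjective.
Consequently $P_A=\pi(T^+F^+)$.
\end{lemma}

\begin{proof}
Put $X=\pi M$ and $Y=\pi N$. An extension of $X$ by $Y$ is given by maps
$\phi_a:X_{s(a)}\to Y_{t(a)}$, one for each arrow $a$ of $Q$, such that at each
node $i$
\begin{equation}\label{eq:cocycle}
Y_{\rm out}\,\phi_{\rm in}+\phi_{\rm out}\,X_{\rm in}=0 .
\end{equation}
Here the subscripts denote the combined maps along all arrows into or out of $i$.
By hypothesis, $X_{\rm in}$ has image $M_{i^-}$ and $Y_{\rm out}$ has kernel
$N_{i^-}$. So if both terms of \eqref{eq:cocycle} vanish at each node, then
$\phi_{\rm in}$ takes values in $N_{i^-}$ and $\phi_{\rm out}$ kills $M_{i^-}$.
In that case $\phi$ comes from an extension of $M$ by $N$.

For general $\phi$, equation \eqref{eq:cocycle} shows that
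$Y_{\rm out}\phi_{\rm in}$ kills the kernel of $X_{\rm in}$. Its image lies in
that of $Y_{\rm out}$. Hence it equals $Y_{\rm out}h_iX_{\rm in}$ for some
$h_i:X_i\to Y_i$. Put $h_j=0$ for $j\notin\cN$, and replace $\phi$ by the
equivalent cocycle
\[
\phi'_a=\phi_a+Y_ah_{s(a)}-h_{t(a)}X_a .
\]
Since $Y_{\rm out}Y_{\rm in}=0$ at a node, we get
$Y_{\rm out}\phi'_{\rm in}=0$. The second term of \eqref{eq:cocycle} then
vanishes too. This proves surjectivity.

A surjective linear map has fibres of equal size. So by \eqref{eq:ried},
$\pi(u_Mu_N)$ is a non-zero multiple of $u_Xu_Y$. By Lemma~\ref{lem:ker}, every
pair of non-zero modules $X,Y$ arises in this way.
\end{proof}

\subsection{A product of two ideals}
Let $L_\pm\subset B$ be the span of the direct sums of the $S_{i^\pm}$,
$i\in\cN$. Let $J_\pm$ be the span of all other representations. Thus $J_\pm$ is
the sum of the homogeneous components whose degree is not supported on
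$\{i^\pm:i\in\cN\}$. By Theorem~\ref{th:SV}, it is the two-sided ideal generated
by $\cG\setminus\cG_\pm$.

The key point is that $T^+F^+$, which is defined by conditions on
representations, can be read off from the grading of $B$.

\begin{proposition}\label{prop:JJ}
$T^+F^+=J_-J_+$.
\end{proposition}

\begin{proof}
We claim that $J_-=T^+L_-$. The inclusion $\supset$ is clear. Let $u_V\in J_-$
and write $V=V'\oplus S$ with $u_{V'}\in T^+$ and $u_S\in L_-$. The product
$u_{V'}u_S$ is a non-zero multiple of $u_V$ plus a combination of the middle
terms $E$ of non-split sequences $0\to S\to E\to V'\to0$.

Since $\Hom(V',S_{i^-})=0$, the restriction map
$\Hom(E,S_{i^-})\to\Hom(S,S_{i^-})$ is injective. If it were bijective for all
$i$, the sequence would split. As the $S_{i^-}$ are simple projective, this means
that $E$ has fewer summands of the form $S_{i^-}$ than $V$. The claim follows by
induction on the number of such summands. Dually, $J_+=L_+F^+$.

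Since $L_-\subset F$, we have $B=J_-+L_-\subset TF$. Therefore
\[
J_-J_+\subset T^+BF^+\subset T^+TFF^+\subset T^+F^+\subset J_-J_+.\qedhere
\]
\end{proof}

By \eqref{eq:action}, the quotient $\mathcal M=B/J_-J_+$ is a $\Lambda$-module.
Lemmas~\ref{lem:ker} and~\ref{lem:ext} now give
\begin{equation}\label{eq:quot}
H_A/P_A\;\cong\;\mathcal M\Big/\sum_{i\in\cN}(x_{i^+}-x_{i^-})\mathcal M .
\end{equation}

\begin{proposition}\label{prop:M}
The $\Lambda$-module $\mathcal M$ is the direct sum of the cyclic submodules
generated by $1$ and by the elements $g\in\cG_0$. Their annihilators are
\begin{align*}
I_1&=\bigl(x_{i^+}^{a_{ij}+1}x_{j^-},\ \ x_{i^+}x_{j^-}^{a_{ij}+1}\ :\ i,j\in\cN\bigr),\\
I_g&=\bigl(x_v^{\,1-(|g|,\alpha_v)}\ :\ v=i^\pm,\ i\in\cN\bigr).
\end{align*}
\end{proposition}

\begin{proof}
We obtain $\mathcal M$ from the free algebra on $\cG$ in two steps. First we
divide by the product of the ideals generated by $\cG\setminus\cG_-$ and by
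$\cG\setminus\cG_+$. This kills exactly the words in which a letter outside
$\cG_-$ stands to the left of a letter outside $\cG_+$. The surviving words are
\[
w_-w_+\qquad\text{and}\qquad w_-\,g\,w_+,
\]
where $w_\pm$ is a possibly empty word in $\cG_\pm$ and $g\in\cG_0$.

Next we impose the relations of Theorem~\ref{th:SV}. They take the following
form.
\begin{enumerate}
\item[$1^\circ$.] The letters of $\cG_-$ commute with each other, and so do
those of $\cG_+$.
\item[$2^\circ$.] For $v=i^-$ and $g\notin\cG_-$, only one word of
\eqref{eq:serre} survives, and the relation becomes $s_v^{m+1}g=0$.
\item[$3^\circ$.] For $v=i^+$ and $g\notin\cG_+$, relation \eqref{eq:serre}
similarly becomes $g\,s_v^{m+1}=0$.
\item[$4^\circ$.] Any other relation either is a commutation relation already
listed, or has two letters from $\cG_0$ in each of its words and so is trivial.
\end{enumerate}
A word from $2^\circ$ or $3^\circ$ survives inside a longer word only if all
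letters added on the left are in $\cG_-$ and all letters added on the right are
in $\cG_+$.

Therefore $\mathcal M$ has a basis consisting of the surviving words, taken up to
permutations within $w_-$ and within $w_+$, which are not obtained in this way
from a word in $2^\circ$ or $3^\circ$. By \eqref{eq:action}, the words $w_-w_+$
and $w_-gw_+$ are non-zero multiples of the corresponding monomials of $\Lambda$
applied to $1$ and to $g$. It remains to note that
$-(\alpha_{i^+},\alpha_{j^-})=a_{ij}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:gens}}
By \eqref{eq:quot}, we must set $x_{i^+}=x_{i^-}=x_i$ in
Proposition~\ref{prop:M}. The ideal $I_g$ becomes
$(x_i^{\mu_i(|g|)+1}:i\in\cN)$. The ideal $I_1$ becomes the ideal generated by
the monomials $x_i^{a_{ii}+2}$ and, for $i\ne j$, the monomials
$x_i^{a_{ij}+1}x_j$ and $x_i^{a_{ji}+1}x_j$. The monomials outside this last
ideal are $1$ and the $x^d$ with $d\in\cD$.

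Under $\pi$, the element $x^d\cdot1$ goes to $u_{S^d}$, and $x^a\cdot g$ goes to
$\sum_Vg_Vu_{\pi V\oplus S^a}$. So the elements listed in the theorem map to a
basis of $H_A^+/P_A$. This proves Theorem~\ref{th:gens} and Main
Theorem~\ref{th:nodes}.\qed

\section{Stability and proof of Theorem~\ref{th:bricks}}\label{sec:bricks}

\subsection{The integral of a primitive element}
Let $\theta$ be a real linear form on dimension vectors. A module $X$ is
\emph{$\theta$-semistable} if $\theta(X)=0$ and $\theta(X')\le0$ for all
submodules $X'$. For $f\in(H_A)_d$ put
\[
\textstyle\int f=\langle f,e_d\rangle=\sum_X f(X)/|\Aut X| .
\]
The next lemma holds for every algebra $A$.

\begin{lemma}\label{lem:HN}
Let $f\in\Prim(H_A)_d$ and $\theta(d)=0$. Then
$\int f=\sum f(X)/|\Aut X|$, where the sum is over the $\theta$-semistable
modules only.
\end{lemma}

\begin{proof}
Each module has a unique Harder--Narasimhan filtration for the slope
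$\theta(X)/\dim X$. As in \cite{Re03}, the sum of all $[X]$ of a given
Harder--Narasimhan type is thus a product in $H_A$, with one factor for each step
of the filtration. So the sum of the modules of dimension vector $d$ which are
not $\theta$-semistable lies in $P_A$, and is orthogonal to $f$.
\end{proof}

From now on $A$ is as in Theorem~\ref{th:bricks}. Let $X_1,\dots,X_r$ be
indecomposable modules with no non-zero maps between distinct ones. The modules
filtered by them form a wide subcategory, that is, an exact abelian subcategory
closed under extensions, and its simple objects are the $X_k$ \cite{R76}. By a
theorem of Yurikusa \cite{Yur}, every wide subcategory of modules over a
representation-finite algebra is the category of $\theta$-semistable modules for
some $\theta$.

\subsection{Necessity}
Let $0\ne f\in\Prim(H_A)_d$, and let $X$ be any indecomposable module with
$\udim X=d$. Apply Yurikusa's theorem to the single module $X$. For the resulting
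$\theta$, the only semistable module of dimension vector $d$ is $X$, so
$f(X)=(q-1)\int f$. Since $f$ is non-zero on some indecomposable module, we
conclude that
\begin{equation}\label{eq:int}
\textstyle\int f\ne0 .
\end{equation}
Thus $\int$ is injective on $\Prim(H_A)_d$, and $\rho_d(A)\le1$. It also follows
that $e_d\notin P_A$ whenever $\rho_d(A)=1$, so the elements $e_d$ generate
$H_A$.

By \eqref{eq:int} and Lemma~\ref{lem:HN}, we have the following property.
\begin{itemize}
\item[$(*)$] For every $\theta$ with $\theta(d)=0$, the function $f$ is non-zero
on some $\theta$-semistable module.
\end{itemize}

We show next that $d$ is thin. Dividing $A$ by the idempotents outside the
support of $d$, we may assume that all $d_i>0$. Let $\varepsilon_i$ be the
idempotent at $i$ and let $\Pi_i=A\varepsilon_i$. By hypothesis
$\varepsilon_iA\varepsilon_i=\kk$. For $j\ne i$, the algebra
$(\varepsilon_i+\varepsilon_j)A(\varepsilon_i+\varepsilon_j)$ is
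representation-finite, and it maps onto the Kronecker algebra with
$\dim\varepsilon_jA\varepsilon_i$ arrows. Hence this dimension is at most $1$,
and $\udim\Pi_i$ is thin.

Fix $i$, and choose $\theta$ with $\theta(d)=0$ and $\theta(\alpha_j)<0$ for all
$j\ne i$. A $\theta$-semistable module has no non-zero quotient supported away
from $i$. So the module $X$ given by $(*)$ is a quotient of $\Pi_i^{d_i}$, and
$d_j\le d_i$ for all $j$. As $i$ was arbitrary, all entries of $d$ equal the same
number $m$. Comparing dimensions gives $X\cong\Pi_i^m$. If $m>1$, then
\eqref{eq:cusp} for the pair $\Pi_i,\Pi_i^{m-1}$ gives $f(X)=0$, a contradiction.
So $d$ is thin.

Now let $M,N\ne0$ with $\udim M+\udim N=d$, and suppose that $\Ext^1(M,N)=0$. The
indecomposable summands $M_a$ of $M$ and $N_b$ of $N$ have pairwise disjoint
supports. So the modules filtered by them are the $\theta$-semistable modules for
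some $\theta$. Choose $\eta$ with $\eta(d)=0$ and $\eta(M)>0$. By $(*)$, for each
$t>0$ there is a $(\theta+t\eta)$-semistable module $Y$ with $\udim Y=d$.

If $t$ is small, then $Y$ is $\theta$-semistable. It then has a filtration in
which each $M_a$ and each $N_b$ occurs once. As $\Ext^1(M_a,N_b)=0$, a factor
$M_a$ lying directly above a factor $N_b$ can be exchanged with it. Hence $Y$ has
a submodule $Y'$ with $\udim Y'=\udim M$. But $(\theta+t\eta)(Y')=t\eta(M)>0$, a
contradiction.

\subsection{Sufficiency}
Let $d$ be thin, and let $M,N\ne0$ with $\udim M+\udim N=d$. Keep the notation
$M_a$, $N_b$. Let $\Delta$ be the quiver with one vertex for each of these
summands and with $\dim\Ext^1(M_a,N_b)$ arrows from $a$ to $b$.

There are no non-zero maps between distinct summands, and each has endomorphism
ring $\kk$. So the extensions of direct sums of the $M_a$ by direct sums of the
$N_b$ form a full subcategory equivalent to the category of representations of
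$\Delta$. Since $A$ is representation-finite, $\Delta$ is a forest.

A class $\xi\in\Ext^1(M,N)$ assigns a scalar to each arrow of $\Delta$. If $k$ of
these scalars are non-zero, then $\ell(E_\xi)=\ell(M\oplus N)-k$. With
$r=\dim\Ext^1(M,N)$, we obtain
\[
\sum_\xi Z_d(E_\xi)=\sum_{k=0}^r\binom rk(q-1)^k(1-q)^{\ell(M\oplus N)-k-1}
=(1-q)^{\ell(M\oplus N)-1}\sum_{k=0}^r(-1)^k\binom rk .
\]
This vanishes if $r>0$. Under the condition of Theorem~\ref{th:bricks}, $Z_d$ is
therefore primitive by \eqref{eq:cusp}. This completes the proof.\qed

\section{Algebraic graphs and proof of Theorem~\ref{th:univ}}\label{sec:univ}

\subsection{Proof of Theorem~\ref{th:graph}}\label{ss:graph}
Let $R$ be a three-step ring. A module of dimension $(1,1,1)$ is a pair $(u,v)$,
where $u$ lists the scalars on the arrows $1\to2$ and $v$ those on the arrows
$2\to3$. The pair must satisfy the bilinear relations of $R$, and $u$ and $v$ may
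be rescaled separately. Let $G_R(\kk)$ be the bipartite graph whose vertices are
the points $[u]$ and $[v]$ of the two projective spaces, and whose edges are the
pairs satisfying the relations.

\begin{lemma}\label{lem:H1}
$\Prim(H_{R\otimes\kk})_{(1,1,1)}\cong H_1(G_R(\kk),\RR)$.
\end{lemma}

\begin{proof}
We go through \eqref{eq:cusp} according to the support of $N$. For the supports
$\{1\}$ and $\{1,2\}$ all extensions split, and the conditions are $f(0,v)=0$ and
$f(u,0)=0$. The conditions for $\{2\}$ and $\{1,3\}$ involve only these values.
So $f$ is a function on the edges of $G_R(\kk)$. The supports $\{2,3\}$ and
$\{3\}$ give $\sum_uf(u,v)=0$ for each $v$ and $\sum_vf(u,v)=0$ for each $u$.
These say that $f$ is a $1$-cycle, when all edges are directed from $[u]$ to
$[v]$.
\end{proof}

The neighbours of a vertex of $G_R(\kk)$ always form a linear subspace, which
need not be so in $\Gamma_E(\kk)$. We will arrange for the extra vertices to be
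leaves.

Let $y=(y_0,\dots,y_a)$ and $z=(z_0,\dots,z_b)$ be homogeneous coordinates.
Choose $k\ge1$ and finitely many integral forms
$\sum c_{\alpha\beta}y^\alpha z^\beta$ of bidegree $(k,k)$ which cut out $E(\kk)$
for every field $\kk$. Take arrows $u_{\alpha,\beta}:1\to2$, indexed by the
monomials of bidegree $(k,k)$, and arrows $y_s,z_s:2\to3$. Writing $\epsilon_s$
for the unit multi-indices, impose the relations
\begin{gather}
y_s\,u_{\alpha+\epsilon_t,\beta}=y_t\,u_{\alpha+\epsilon_s,\beta},\qquad
z_s\,u_{\alpha,\beta+\epsilon_t}=z_t\,u_{\alpha,\beta+\epsilon_s},\label{eq:ver}\\
y_s\sum c_{\alpha\beta}u_{\alpha,\beta}=0,\qquad
z_s\sum c_{\alpha\beta}u_{\alpha,\beta}=0,\label{eq:lin}
\end{gather}
for all indices that make sense and for each of the chosen forms. This defines
$R$.

If $y\ne0$, the first family in \eqref{eq:ver} holds if and only if
$u_{\alpha,\beta}=y^\alpha w_\beta$ for some scalars $w_\beta$. In that case a
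non-zero $u$ determines $[y]$. The same is true for $z$. Hence a vertex $[y:z]$
with $y\ne0$ and $z\ne0$ has at most one neighbour, namely
$[u]=[y^\alpha z^\beta]$. Delete all such vertices; this does not change $H_1$.

Now a vertex $[u]$ has at most one neighbour of the form $[y:0]$ and at most one
of the form $[0:z]$. It has both if and only if $[u]=[y^\alpha z^\beta]$ and
\eqref{eq:lin} holds, that is, $([y],[z])\in E(\kk)$. Delete the vertices $[u]$
with fewer than two neighbours. What remains is $\Gamma_E(\kk)$ with each edge
subdivided once. The theorem follows from Lemma~\ref{lem:H1}.\qed

\begin{corollary}\label{cor:graph}
Let $\mathcal E$ and $\mathcal V$ be projective schemes over $\ZZ$ with two
morphisms $s,t:\mathcal E\to\mathcal V$. There is a three-step ring $R$ such that
\[
\rho_R(q)=|\mathcal E(\FF_q)|-|\mathcal V(\FF_q)|+\kappa(q),
\]
where $\kappa(q)$ is the number of connected components of the graph with
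vertices $\mathcal V(\FF_q)$ and edges $\mathcal E(\FF_q)$.
\end{corollary}

\begin{proof}
Let $\mathcal E'$ and $\mathcal E''$ be copies of $\mathcal E$. Let
$E\subset(\mathcal E'\sqcup\mathcal E'')\times(\mathcal V\sqcup\mathcal E)$ be
the union of the graphs of the four morphisms $e'\mapsto s(e)$, $e'\mapsto e$,
$e''\mapsto e$ and $e''\mapsto t(e)$. Embed both factors in projective spaces. Up
to isolated vertices, $\Gamma_E(\FF_q)$ is the given graph with each edge cut
into four. Now apply Theorem~\ref{th:graph}.
\end{proof}

\subsection{Register machines}
A \emph{register machine} has $r$ registers with values in $\FF_p$ and a finite
set of states, among them $\mathsf{start}$, $\mathsf{yes}$ and $\mathsf{no}$. It
halts in the last two. Every other state $\sigma$ carries one instruction, of one
of two kinds:
\begin{itemize}
\item add $1$ or $-1$ to register $j$, and go to $\sigma'$;
\item test register $j$, and go to $\sigma'$ if it is zero and to $\sigma''$
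otherwise.
\end{itemize}
The program does not depend on $p$. A \emph{configuration} is a state together
with a vector in $\FF_p^r$.

\begin{lemma}\label{lem:machine}
Let $g$ be computable in linear space, with $0\le g(p)\le p^c$. There is a
register machine with $r\ge c$ registers such that for every prime $p$:
\begin{enumerate}
\item[(a)] it halts from every configuration;
\item[(b)] started at $(\mathsf{start};n,0)$ with $n\in\FF_p^c$, it halts at
$(\mathsf{yes};n,0)$ for exactly $p^c-g(p)$ values of $n$, and at
$(\mathsf{no};n,0)$ for the other values.
\end{enumerate}
\end{lemma}

\begin{proof}
Read residues as digits in base $p$. A block of $k$ registers is then a counter
for the numbers below $p^k$. It can be increased, decreased and compared with
zero, since tests detect the carries. To load the number $p$, increase a counter
together with a spare register until that register returns to zero.

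Counters bounded by a power of $p$ can simulate a Turing machine working in space
$O(\log p)$, by storing the two halves of its tape as integers \cite{FMR}. So
some machine $M_0$ satisfies (b). It computes $g(p)$, checks whether the number
with digits $n$ is at least $g(p)$, restores $n$, and clears its other registers.
No configuration repeats in these runs, so they have fewer than $p^s$ steps for a
fixed $s$.

To obtain (a), add a counter of $s$ registers as a clock. Before each instruction
of $M_0$, increase the clock by one, and go to $\mathsf{no}$ if it overflows.
When $M_0$ halts, decrease each clock register to zero, and then halt with the
same answer. The routine which increases the clock has no loops, and it can be
completed only finitely often. So the new machine halts from every configuration,
and (b) still holds.
\end{proof}

\subsection{Proof of Theorem~\ref{th:univ}}
Let $g$ be computable in linear space. Then $|g(p)|$ is bounded by a power of
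$p$. Adding such a power, we may assume that $0\le g(p)\le p^c$. Take the machine
of Lemma~\ref{lem:machine}, and let $m$ be the number of its test instructions.

We would like to join each configuration to the next one. However,
Corollary~\ref{cor:graph} allows only closed conditions, and the condition that a
register be non-zero is open. We get around this by noting that $x\in\FF_p$ is
non-zero if and only if repeated translation by $x$ leads from $0$ to $1$.

Let $\Sigma\subset(\PP^1)^3$ be the surface $z=x+y$, with equation
$z_1x_0y_0=z_0(x_1y_0+x_0y_1)$. Over a point $x\ne\infty$ it is the graph of
translation by $x$, which fixes $\infty$. It has $(p+1)^2+p$ points over $\FF_p$.

Put $Y=(\PP^1)^r$. The scheme $\mathcal V$ of vertices is the disjoint union of
\begin{itemize}
\item a copy of $Y$ for each state $\sigma$, with points written $(\sigma;v)$;
\item a copy of $Y\times\PP^1$ for each test state $\sigma$, with points written
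$[\sigma;v,y]$;
\item one more point $*$.
\end{itemize}
Call a vertex other than $*$ \emph{finite} if none of its coordinates is
$\infty$. The scheme $\mathcal E$ is the disjoint union of the following
projective families of edges.
\begin{enumerate}
\item[$1^\circ$.] For an addition state $\sigma$, join $(\sigma;v)$ to
$(\sigma';v\pm\epsilon_j)$ for all $v\in Y$.
\item[$2^\circ$.] For a test state $\sigma$, join $(\sigma;v)$ to $(\sigma';v)$
whenever $v_j=0$.
\item[$3^\circ$.] For a test state $\sigma$ and all $v\in Y$, join $(\sigma;v)$
to $[\sigma;v,0]$, and join $[\sigma;v,1]$ to $(\sigma'';v)$. Also join
$[\sigma;v,y]$ to $[\sigma;v,z]$ whenever $(v_j,y,z)\in\Sigma$.
\item[$4^\circ$.] Join $(\mathsf{start};n,0)$ to $(\mathsf{no};n,0)$ for all
$n\in(\PP^1)^c$.
\item[$5^\circ$.] Join $*$ to each vertex having a coordinate equal to $\infty$.
\end{enumerate}
The numbers of vertices and of edges over $\FF_p$ are polynomials in $p$ with
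integer coefficients. It remains to count components.

No edge joins a finite vertex to one which is not finite. By $5^\circ$, the
vertices which are not finite form a single component.

Now fix a test state $\sigma$ and a finite $v$. If $v_j\ne0$, the finite vertices
$[\sigma;v,y]$ form a circuit, which connects $(\sigma;v)$ to $(\sigma'';v)$. If
$v_j=0$, they make no such connection, and the $p-2$ of them with $y\ne0,1$ are
components by themselves. So the edges $1^\circ$--$3^\circ$ connect each
configuration to its successor and create no other connections between
configurations. By Lemma~\ref{lem:machine}(a), they divide the configurations
into $2p^r$ classes, one for each halting configuration.

By Lemma~\ref{lem:machine}(b), the edge $4^\circ$ attached to $n\in\FF_p^c$
merges the classes of $(\mathsf{yes};n,0)$ and $(\mathsf{no};n,0)$ for exactly
$p^c-g(p)$ values of $n$. For the other values it merges nothing. Therefore
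\[
\kappa(p)=1+m\,p^{r-1}(p-2)+2p^r-p^c+g(p).
\]
Corollary~\ref{cor:graph} now gives the required ring $R$.

Conversely, let $R$ be a three-step ring. The graph $G_R(\FF_p)$ has $p^{O(1)}$
vertices, and adjacency can be tested in space $O(\log p)$. By Reingold's theorem
\cite{Rei}, connectivity in an undirected graph can be decided in space
logarithmic in its size. So in space $O(\log p)$ we can count the vertices, the
edges, and the vertices which come first in their component. By
Lemma~\ref{lem:H1}, $\rho_R(p)$ is computable in linear space, and so is
$\rho_R(p)-h(p)$ for any $h\in\ZZ[t]$.\qed

\subsection{Proof of Corollary~\ref{cor:univ}}
For (a), take $\varphi(y)=y^p$ in \S\ref{ex:orbits}. Then
$\rho_R(p^k)=p^k/k+O(p^{k/2})$. As $t$ increases to $1/p$, the series
$\sum_k\rho_R(p^k)t^k$ is asymptotic to $-\log(1-pt)$. So it is not a rational
function.

For (b), let $M$ be a Turing machine. Put $g(p)=1$ if $p\equiv1\pmod4$ and $M$
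halts on the empty input within $\log_2p$ steps, and put $g(p)=0$ otherwise. This
function is computable in linear space, and the construction above produces the
ring $R$ effectively from $M$. If $M$ never halts, then $\rho_R$ is a polynomial.
If $M$ halts, then $g$ takes each of the values $0$ and $1$ infinitely often, and
$\rho_R$ is not a polynomial. So an algorithm as in (b) would solve the halting
problem.\qed

\end{document}
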